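\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{qu}[lemm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[On stable harmonic maps in higher genus]{On stable harmonic maps from Riemann surfaces of higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a harmonic map from a closed Riemann surface to a K\"ahler manifold of positive bisectional curvature. We show that $u$ is holomorphic or antiholomorphic if it is stable on all finite unramified covers, and that stability of $u$ alone is not enough in any genus $g\geq 2$. We also determine the harmonic maps which are stable on all finite covers when the target has nonnegative complex sectional curvature, in particular when it is a symmetric space of compact type.
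\end{abstract}

\maketitle

\section{Introduction}

A holomorphic map from a closed Riemann surface to a K\"ahler manifold minimizes the energy in its homotopy class. Much of the use of harmonic maps in positive curvature rests on converses of this fact. Let $u\colon\Sigma\to M$ be a harmonic map from a closed Riemann surface. It is called \emph{stable} if the second variation of the energy is nonnegative, and \emph{$\pm$-holomorphic} if it is holomorphic or antiholomorphic. When $\Sigma$ is the sphere, there are two classical theorems:
\begin{itemize}
\item[1)] if $M$ is K\"ahler of positive holomorphic bisectional curvature, then a stable $u$ is $\pm$-holomorphic (Siu--Yau \cite{SY}, in their proof of the Frankel conjecture);
\item[2)] if $M$ is a simply connected irreducible symmetric space of compact type, then a stable $u$ factors holomorphically through a totally geodesic Hermitian symmetric space, and $u$ is constant when $\pi_2(M)=0$ (Burstall--Rawnsley--Salamon \cite{BRS}, see also \cite{BR}).
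\end{itemize}

\begin{qu}\label{Q1}
Do 1) and 2) hold when $\Sigma$ has genus $g\geq 2$?
\end{qu}

Both proofs use holomorphic sections of $u^*TM\otimes\CC$, and in higher genus there may be none. For some targets one can use global vector fields instead. Stable maps of any genus to an irreducible Hermitian symmetric space of compact type are $\pm$-holomorphic (Burns--Burstall--de Bartolomeis--Rawnsley \cite{BBBR}). Stable maps to an irreducible symmetric space of compact type whose identity map is unstable are constant (Howard--Wei \cite{HW}, Ohnita \cite{Oh}). As far as we know, Question \ref{Q1} has remained open in general.

A surface of positive genus has, on the other hand, many finite covers. Fraser \cite{F} used almost holomorphic sections on large covers of a torus, and Fraser and Schoen \cite{FS} studied minimal surfaces of genus one all of whose finite covers are stable for the area. Following their terminology, we call $u$ \emph{covering stable} if $u\circ p$ is stable for every finite unramified cover $p\colon\Sigma'\to\Sigma$. Every $\pm$-holomorphic map to a K\"ahler manifold is covering stable.

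\begin{qu}\label{Q2}
Do 1) and 2) hold in every genus for covering stable maps?
\end{qu}

In this article we answer both questions. The answer to Question \ref{Q2} is positive.

\begin{theo}\label{kahler}
Let $M$ be a K\"ahler manifold of positive holomorphic bisectional curvature. A harmonic map from a closed Riemann surface to $M$ is covering stable if and only if it is $\pm$-holomorphic.
\end{theo}

In the next two statements, $\cK$ is the complex sectional curvature and $\perp$ refers to the complex bilinear extension of the metric.

\begin{theo}\label{structure}
Let $M$ be a Riemannian manifold with $\cK\geq0$. A harmonic map $u\colon\Sigma\to M$ from a closed Riemann surface is covering stable if and only if there is a parallel isotropic subbundle $W\subset u^*TM\otimes\CC$ such that $\cK(s,u_z)=0$ for all $s\in W^\perp$.
\end{theo}

\begin{theo}\label{symmetric}
Let $M$ be a symmetric space of compact type. A nonconstant harmonic map $u\colon\Sigma\to M$ from a closed Riemann surface is covering stable if and only if $u=\iota\circ h$, where
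\begin{enumerate}
\item $h\colon\Sigma\to S$ is a holomorphic map to a Hermitian symmetric space of compact type;
\item $\iota\colon S\to M$ is a totally geodesic isometric immersion, and $\iota^*TM\otimes\CC$ has a parallel isotropic subbundle $W\supset T^{1,0}S$ with $\cK(W^\perp,T^{1,0}S)=0$.
\end{enumerate}
If $M$ is irreducible and $\pi_1(M)=\pi_2(M)=0$, there is no such map.
\end{theo}

The answer to Question \ref{Q1} is negative for both 1) and 2).

\begin{theo}\label{examples}
\begin{enumerate}
\item For every $g\geq2$ there are a closed Riemann surface $\Sigma$ of genus $g$, a K\"ahler metric of positive curvature on $\PP^1$, and a stable harmonic map $\Sigma\to\PP^1$ which is not $\pm$-holomorphic.
\item Let $M$ be a closed Einstein manifold with Einstein constant $c>0$, whose first nonzero Laplace eigenvalue satisfies $\lambda_1>2c$. Then there is a nonconstant stable harmonic map from some closed Riemann surface to $M$. This applies to the compact Lie group $E_8$, for which $\pi_1=\pi_2=0$.
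\end{enumerate}
\end{theo}

\begin{rema}
The range $g\geq2$ in (1) is optimal, since the theorem of Siu and Yau extends to tori (Remark \ref{torus}). Our examples in (1) have targets of complex dimension one, and in (2) we have no control on the genus.
\end{rema}

Let us describe the proofs. By a theorem of Lubotzky and Shalom, stability on all finite covers implies the stability inequality for sections twisted by an arbitrary flat unitary bundle. The theorem of Narasimhan and Seshadri provides twisted holomorphic sections, and this already gives Theorem \ref{kahler}. Theorem \ref{structure} needs more. On the sphere, the nonnegative part of $u^*TM\otimes\CC$ is generated by holomorphic sections, and it is parallel for reasons of degree, as in \cite{Mi} and \cite{BRS}. In higher genus it need not be generated even by twisted sections, and the degree argument fails. We get around both problems by moving the twist. As in generic vanishing theory \cite{GL}, the derivative of $\db$ along a family of flat bundles is the product with a $(0,1)$-form. We use this derivative to push the stability inequality down to quotient bundles. The examples are built near graphs in $M$ which cannot be deformed to lower energy.

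The article is organized as follows. Section 2 collects the known results that we use. In Section 3 we pass from finite covers to flat bundles and prove Theorem \ref{kahler}. Section 4 contains the descent to quotient bundles. Theorems \ref{structure} and \ref{symmetric} are proved in Section 5, and Theorem \ref{examples} in Section 6.

\subsection{Notations}
Manifolds are connected and vector bundles have finite rank. We denote by $\Sigma$ a closed Riemann surface and by $z=x+iy$ a local coordinate on it. For a section $s$ of a Hermitian holomorphic bundle we put $\|\db s\|^2=\int_\Sigma|\nabla_{\bar z}s|^2dx\,dy$. We omit $dx\,dy$ from such conformally invariant integrals. The energy of a map is $\cE(u)=\frac12\int|du|^2$.

The metric $(\cdot,\cdot)$ and the curvature $R(X,Y,Z,T)=(R(X,Y)Z,T)$ of $M$ are extended complex multilinearly, and
$$\cK(v,w)=R(v,w,\bar w,\bar v),\qquad v,w\in TM\otimes\CC .$$
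The sign is such that $\cK\ge0$ on the round sphere. We write $W^\perp$ for the annihilator of $W$ under $(\cdot,\cdot)$, and we call $W$ \emph{isotropic} if $W\subset W^\perp$. The Hermitian orthogonal complement of $W^\perp$ is $\overline W$.

\section{Preliminary results}

\subsection{The second variation}
Let $u\colon\Sigma\to M$ be harmonic. The operator $\nabla_{\bar z}$ makes $E=u^*TM\otimes\CC$ a holomorphic bundle, and $(\cdot,\cdot)$ identifies $E$ holomorphically with $E^*$. Integration by parts and the first Bianchi identity give
$$\int|\nabla_zs|^2-|\nabla_{\bar z}s|^2=\int R(u_z,u_{\bar z},s,\bar s)=\int\cK(s,u_{\bar z})-\cK(s,u_z).$$
This yields the formula of Micallef and Moore \cite{MM} for the Hermitian extension $I$ of the second variation:
\begin{equation}\label{index}
\tfrac14I(s)=\int|\nabla_{\bar z}s|^2-\cK(s,u_z)=\int|\nabla_zs|^2-\cK(s,u_{\bar z}).
\end{equation}
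Let $V$ be a flat unitary bundle. A Hermitian form on $E$ extends to $E\otimes V$ by tensoring with the metric of $V$. Since $V$ has no curvature, the same computation proves the second equality of \eqref{index} for sections of $E\otimes V$.

\subsection{Vector bundles on curves}
For a holomorphic bundle $E$ on $\Sigma$, let $E_{>0}\subset E_{\geq0}$ be the terms of the Harder--Narasimhan filtration which collect the positive and the nonnegative slopes. Thus $E_{\geq0}$ is the largest subbundle all of whose quotients have nonnegative degree, and every nonzero subsheaf of $E/E_{\geq0}$ has negative degree. Both subbundles are preserved by holomorphic endomorphisms. The annihilator of $E_{\geq0}$ in $E^*$ is $(E^*)_{>0}$.

\begin{lemm}\label{section}
If $E_{\geq0}\neq0$, then $H^0(\Sigma,E\otimes U)\neq0$ for some irreducible flat unitary bundle $U$.
\end{lemm}

\begin{proof}
Take a nonzero subsheaf $G\subset E$ of nonnegative degree and of minimal rank. Passing to a subsheaf of the same rank, we may assume $\deg G=0$. By minimality, $G$ is stable. A stable bundle of degree $0$ is irreducible flat unitary by \cite{NS} (in genus at most one it is a line bundle). We take $U=G^*$.
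\end{proof}

\subsection{Unitary representations of surface groups}
Put $\pi=\pi_1(\Sigma)$. The following theorem of Lubotzky and Shalom \cite{LS} says that $\pi$ has their property FD. It is elementary in genus at most one.

\begin{theo}\label{FD}
Let $\rho$ be an irreducible unitary representation of $\pi$ and let $v$ be a vector of $\rho$. There are finite-dimensional unitary representations $\sigma_k$ with finite image, and vectors $w_k$, such that $\langle\sigma_k(\gamma)w_k,w_k\rangle\to\langle\rho(\gamma)v,v\rangle$ for all $\gamma\in\pi$.
\end{theo}

We also need the theorem of Goldman and Millson \cite{GM} that the space of unitary representations of a K\"ahler group has quadratic singularities. We use it in the following form.

\begin{theo}\label{GM}
Let $\rho\colon\pi\to U(r)$ be a representation. A cocycle in $Z^1(\pi,\mathfrak u(r))$ whose bracket square vanishes in $H^2(\pi,\mathfrak u(r))$ is tangent to an analytic path in $\Hom(\pi,U(r))$ through $\rho$.
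\end{theo}

\begin{rema}\label{connections}
Let $\nabla$ be a flat unitary connection, and let $a$ be a closed $1$-form with values in skew-Hermitian endomorphisms such that $a\wedge a$ is exact. Theorem \ref{GM} gives a smooth family $\nabla^\epsilon$ of flat unitary connections on the same Hermitian bundle, with $\nabla^0=\nabla$ and with derivative cohomologous to $a$. After a unitary gauge transformation $\exp(\epsilon\phi)$, the derivative is any prescribed skew-Hermitian form in the class of $a$.
\end{rema}

\section{Twisted stability inequalities}

\begin{defn}
Let $E$ be a Hermitian holomorphic bundle on $\Sigma$. A \emph{potential} on $E$ is a continuous field $q$ of positive semidefinite Hermitian forms on $E$ with values in densities. We say that $(E,q)$ satisfies Condition $(\ast)$ if
$$\int q(s)\leq\|\db s\|^2 \eqno{(\ast)}$$
for every flat unitary bundle $V$ and every smooth section $s$ of $E\otimes V$.
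\end{defn}

Both sides are additive under orthogonal flat decompositions of $V$. Hence it suffices to test irreducible $V$.

\begin{lemm}\label{covers}
Let $q$ be a potential on $E$. Assume that $\int p^*q(s)\leq\|\db s\|^2$ for every finite unramified cover $p$ and every smooth section $s$ of $p^*E$. Then $(E,q)$ satisfies $(\ast)$.
\end{lemm}

\begin{proof}
If $V$ has finite monodromy, we pull back to a cover on which $V$ is trivial and add the inequalities for the components of $s$.

Now let $V$ be given by an irreducible representation $\rho$. Fix a vector $v\neq0$ and elements $\gamma_1,\dots,\gamma_r\in\pi$ such that the $\rho(\gamma_i)v$ form a basis. With $\sigma_k$ and $w_k$ as in Theorem \ref{FD}, define a linear map $J_k$ by $J_k\rho(\gamma_i)v=\sigma_k(\gamma_i)w_k$. For every element $\alpha$ of the group algebra we have $|\sigma_k(\alpha)w_k|\to|\rho(\alpha)v|$. It follows that, in operator norm,
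$$J_k^*J_k\to1,\qquad \sigma_k(\gamma)J_k-J_k\rho(\gamma)\to0\quad\text{for each }\gamma\in\pi.$$

Choose a smooth compactly supported function $\chi$ on the universal cover with $\sum_\gamma\chi(\gamma^{-1}x)=1$, and set
$$\Phi_k(x)=\sum_{\gamma\in\pi}\chi(\gamma^{-1}x)\,\sigma_k(\gamma)J_k\,\rho(\gamma)^{-1}.$$
This function is equivariant, so it is a bundle map from $V$ to the flat bundle of $\sigma_k$. On a compact fundamental domain only finitely many $\gamma$ contribute, and $\Phi_k-J_k\to0$ there in $C^1$. Hence $\Phi_k^*\Phi_k\to1$ and $\nabla\Phi_k\to0$ uniformly on $\Sigma$. We apply the case of finite monodromy to $(1\otimes\Phi_k)s$ and let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kahler}]
Only the direct implication needs a proof. Let $u$ be covering stable and put $T=u^*T^{1,0}M$, a parallel subbundle of $E$. Reversing the complex structure of $M$ replaces $T$ by $\overline T\simeq T^*$, so we may assume $\deg T\geq0$. Write $u_z=a+\bar b$ with $a,b\in T$. Since $R(s,a)=0$ for $s\in T$, we have
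$$q(s):=\cK(s,u_z)=\cK(s,\bar b)=R(s,\bar s,b,\bar b).$$
This is a bisectional curvature. So $q$ is a potential on $T$, and it is positive definite wherever $b\neq0$.

By \eqref{index} and Lemma \ref{covers}, $(T,q)$ satisfies $(\ast)$. By Lemma \ref{section}, there is a nonzero holomorphic section $t$ of some $T\otimes U$. Then $(\ast)$ gives $q(t)=0$. Hence $b=0$ outside the finitely many zeros of $t$, and $u$ is holomorphic.
\end{proof}

\begin{rema}\label{torus}
On a torus no cover is needed. Here $\partial/\partial z$ is globally defined, and $a$ and $\bar b$ are holomorphic sections because $u$ is harmonic. Stability applied to $s=a$ gives $R(a,\bar a,b,\bar b)=0$ everywhere. So $a$ or $b$ vanishes identically.
\end{rema}

\section{Descent induced by deformations of the twist}

In this section we show that Condition $(\ast)$ passes to certain quotient bundles. Quotient bundles always carry the quotient metric. The outcome is Proposition \ref{descent}, which will be applied twice in the next section.

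\begin{lemm}\label{deform}
Let $U$ and $V$ be irreducible flat unitary bundles and let $\eta$ be a smooth $(0,1)$-form with values in $\Hom(U,V)$. Then there is a smooth family of flat unitary connections on $V\oplus U$ of the form
$$\nabla^\epsilon=\nabla+\epsilon(\xi-\xi^*)+O(\epsilon^2),$$
where $\xi$ is a $1$-form with values in $\Hom(U,V)$ and $\xi^{0,1}=\eta$.
\end{lemm}

\begin{proof}
Put $H=\Hom(U,V)$. By Hodge theory, $\eta=\eta_0+\db f$ with $\eta_0$ harmonic, hence closed. Holomorphic sections of flat unitary bundles are parallel, so $h^0(H)=h^0(H^*)$. Riemann--Roch and Serre duality then give $h^1(H)=h^0(K_\Sigma\otimes H)$. Thus we can choose a holomorphic $1$-form $\omega$ with values in $H$ which has the same $L^2$ norm as $\eta_0$. Set
$$\xi_0=\eta_0+\omega,\qquad a=\xi_0-\xi_0^*.$$

The form $a$ is closed and skew-Hermitian. We claim that
$$a\wedge a=-\xi_0\wedge\xi_0^*-\xi_0^*\wedge\xi_0$$
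is exact. By Poincar\'e duality, we must check that $\int\tr(\psi\,a\wedge a)=0$ for every parallel $\psi\in\End(V\oplus U)$. The form $a\wedge a$ is block diagonal, and the diagonal blocks of $\psi$ are scalars by Schur's lemma. So the integral is a multiple of $\int\tr(\xi_0\wedge\xi_0^*)$. Since $\omega$ and $\eta_0$ have opposite types, this is in turn a multiple of $\|\omega\|^2-\|\eta_0\|^2=0$.

We conclude by Remark \ref{connections}, with $\xi=\xi_0+\nabla f$.
\end{proof}

\begin{lemm}\label{onestep}
Assume that $(E,q)$ satisfies $(\ast)$. Let $U$ be an irreducible flat unitary bundle, let $t\in H^0(\Sigma,E\otimes U)$, and let $G\subset E$ be the saturation of the image of $t\colon U^*\to E$. Then $G\subset\ker q$, and $E/G$ satisfies $(\ast)$ with the induced potential.
\end{lemm}

\begin{proof}
By $(\ast)$ we have $q(t)=0$. Outside a finite set $Z$, the map $t\colon U^*\to G$ is surjective. As $q$ is semidefinite and continuous, $G\subset\ker q$.

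Let $V$ be an irreducible flat unitary bundle and let $s'$ be a smooth section of $(E/G)\otimes V$. Lift it to a smooth section $s$ of $E\otimes V$. Given $\eta$, let $\nabla^\epsilon$ be as in Lemma \ref{deform}, and let $\db^\epsilon$ be the resulting operator on $E\otimes(V\oplus U)$. Since $\db t=0$, we have
$$\db^\epsilon(s+\epsilon^{-1}t)=\db s+\eta t+O(\epsilon),\qquad q(s+\epsilon^{-1}t)=q(s').$$
We apply $(\ast)$ to the flat bundle $(V\oplus U,\nabla^\epsilon)$ and let $\epsilon\to0$. This gives
$$\int q(s')\leq\|\db s+\eta t\|^2\qquad\text{for every }\eta .$$

Every smooth $(0,1)$-form with values in $G\otimes V$ and support disjoint from $Z$ can be written as $\eta t$. Such forms are dense among the $L^2$ forms of type $(0,1)$ with values in $G\otimes V$. Hence the infimum of the right hand side is the squared norm of the image of $\db s$ in the quotient, which is $\|\db s'\|^2$.
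\end{proof}

\begin{prop}\label{descent}
Assume that $(E,q)$ satisfies $(\ast)$. Then $E_{\geq0}\subset\ker q$, and $E/E_{\geq0}$ satisfies $(\ast)$ with the induced potential.
\end{prop}

\begin{proof}
We use induction on the rank, and we may assume $E_{\geq0}\neq0$. Take $t\neq0$ as in Lemma \ref{section} and $G$ as in Lemma \ref{onestep}. Since $U^*$ is stable of degree $0$, all quotients of $G$ have nonnegative degree. Hence $0\neq G\subset E_{\geq0}$ and $(E/G)_{\geq0}=E_{\geq0}/G$. We conclude by Lemma \ref{onestep} and the induction hypothesis for $E/G$.
\end{proof}

\section{Targets with nonnegative complex sectional curvature}

\subsection{The parallel subbundle}
We prove Theorem \ref{structure} in the more precise form that, for a covering stable map, one can take $W=E_{>0}$.

\begin{proof}[Proof of Theorem \ref{structure}]
By assumption, $q(s)=\cK(s,u_z)$ is a potential on $E=u^*TM\otimes\CC$. In the first two steps we assume that $u$ is covering stable, and we put $N=E_{\geq0}$ and $W=E_{>0}$. Since $E\simeq E^*$, we have $W^\perp=N$. In particular $W$ is isotropic.

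\medskip\noindent{\bf Step 1.} The potential $q$ vanishes on $N$, and
\begin{equation}\label{quotient}
\int\cK(t,u_{\bar z})\leq\int|p_W\nabla_zt|^2
\end{equation}
for every flat unitary bundle $V$ and every smooth section $t$ of $W\otimes V$. Here $p_W$ is the Hermitian orthogonal projection onto $W$.

By \eqref{index} and Lemma \ref{covers}, $(E,q)$ satisfies $(\ast)$. By Proposition \ref{descent}, $q$ vanishes on $N$ and $(E/N,q)$ satisfies $(\ast)$. We identify $E/N$ isometrically with the orthogonal complement $\overline W$ of $N$. Its holomorphic structure is then given by $p_{\overline W}\nabla_{\bar z}$. Now $\bar t$ is a section of $\overline W\otimes\overline V$, and
$$q(\bar t)=\cK(t,u_{\bar z}),\qquad p_{\overline W}\nabla_{\bar z}\bar t=\overline{p_W\nabla_zt}.$$
So \eqref{quotient} is the inequality $(\ast)$ for $\bar t$.

\medskip\noindent{\bf Step 2.} The subbundle $W$ is parallel.

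As $W$ is holomorphic, it is preserved by $\nabla_{\bar z}$. Let $\beta=(1-p_W)\nabla_z$ be its second fundamental form, which is a tensor. By \eqref{quotient} and the twisted form of \eqref{index},
\begin{align*}
\int|\beta t|^2&=\int|\nabla_zt|^2-|p_W\nabla_zt|^2\leq\int|\nabla_zt|^2-\cK(t,u_{\bar z})\\
&=\int|\nabla_{\bar z}t|^2-\cK(t,u_z)=\|\db t\|^2 .
\end{align*}
Thus $W$ satisfies $(\ast)$ with the potential $|\beta|^2$. Since $W_{\geq0}=W$, Proposition \ref{descent} gives $\beta=0$.

\medskip\noindent{\bf Step 3.} The converse.

Let $W$ be any subbundle as in the theorem. The decomposition $E=W^\perp\oplus\overline W$ is orthogonal and parallel, and $W\subset W^\perp\subset\ker q$. Write a section of $E$ as $s=n+\bar t$ with $n\in W^\perp$ and $t\in W$. Since $I(\bar t)=I(t)$, formula \eqref{index} gives
$$I(s)=4\|\db n\|^2+I(\bar t)=4\|\db n\|^2+4\|\db t\|^2\geq0 .$$
The same holds on every finite cover.
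\end{proof}

\subsection{Symmetric spaces}
Let $M=G/K$ be of compact type, where $G$ is the identity component of the isometry group. At each point we have a Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$, with $\mathfrak p$ the tangent space. The metric comes from an invariant inner product on $\mathfrak g$, and
$$\cK(v,w)=|[v,w]|^2 .$$
Parallel transport along any path is the differential of an element of $G$. The use of a centralizer in the next proof is modelled on the genus zero case \cite{BRS,BR}.

\begin{proof}[Proof of Theorem \ref{symmetric}]
If $u=\iota\circ h$ as in the statement, then $u$ is covering stable by Theorem \ref{structure} applied to $h^*W$.

Conversely, let $u$ be nonconstant and covering stable. Put $W=E_{>0}$, $N=W^\perp$ and
$$C=\{v\in E\mid[v,N]=0\}.$$
We have shown that $W$ is parallel and that $u_z\in C$. Hence $C$ is a nonzero parallel subbundle.

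\medskip\noindent{\bf Step 1.} If $v\in C$ and $[v,\bar v]=0$, then $v=0$.

The operator $\ad v$ on $\mathfrak g\otimes\CC$ commutes with its adjoint $-\ad\bar v$, so the two have the same kernel. This kernel contains $N$ and $\overline N$, which span $\mathfrak p\otimes\CC$. As $M$ has no flat factor, $v=0$.

\medskip\noindent{\bf Step 2.} We have $C\subset W$. In particular, $C$ is isotropic and $[C,C]=0$.

The orthogonal projection onto $C$ is parallel, hence holomorphic, so it preserves $W=E_{>0}$. Being self-adjoint, it also preserves the orthogonal complement $\overline N$ of $W$. Hence $C=(C\cap W)\oplus(C\cap\overline N)$. If $v\in C\cap\overline N$, then $\bar v\in N$ commutes with $v$, and $v=0$ by Step 1.

\medskip\noindent{\bf Step 3.} The space $[C,\overline C]$ preserves $W$.

Let $v\in C$, $e\in E$ and $s,s'\in N$. By the invariance of the inner product and the Jacobi identity,
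$$([[v,e],s],s')=([v,e],[s,s'])=-(e,[v,[s,s']])=0 .$$
Thus $[v,e]$ maps $N$ into $N^\perp=W$.

\medskip\noindent{\bf Step 4.} Construction of $S$.

Fix $x_0\in\Sigma$ and take $u(x_0)$ as the base point of $M$. Let $K'\subset K$ be the stabilizer of $W_{x_0}$, with Lie algebra $\mathfrak k'$. We view $G/K'$ as the orbit of $W_{x_0}$ in the Grassmann bundle of $TM\otimes\CC$. The space $\mathfrak m=(C_{x_0}\oplus\overline C_{x_0})\cap\mathfrak p$ is $K'$-invariant, and $[\mathfrak m,\mathfrak m]\subset\mathfrak k'$ by Steps 2 and 3. Hence $\mathfrak k'\oplus\mathfrak m$ is a subalgebra. It defines an invariant foliation of $G/K'$, whose leaves are homogeneous and are horizontal for the Levi-Civita connection.

Since $W$ is parallel and $u_z\in C$, the map $h\colon x\mapsto W_x$ takes values in $G/K'$ and is tangent to the foliation. So $h$ maps $\Sigma$ to one leaf $S$. Let $\iota\colon S\to M$ be the projection, and give $S$ the induced metric. As $S$ is horizontal, the tautological bundle $W_S$ is parallel along $\iota$. So is the centralizer $C_S$ of $W_S^\perp$, and $TS\otimes\CC=C_S\oplus\overline C_S$. Hence $\iota$ is totally geodesic, and $T^{1,0}S=C_S$ defines a K\"ahler structure for which $h$ is holomorphic.

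The manifold $S$ is homogeneous and locally symmetric, with nonnegative sectional curvature. Its holomorphic sectional curvature is positive by Step 1. So its Ricci curvature is positive and it is compact. A compact K\"ahler manifold with positive Ricci curvature is simply connected \cite{Ko}. Thus $S$ is Hermitian symmetric of compact type, and (1) and (2) hold.

Finally, $S$ contains a rational curve. Composing it with $\iota$ gives a nonconstant stable harmonic sphere in $M$. By \cite{BRS}, there is none if $M$ is irreducible and $\pi_1(M)=\pi_2(M)=0$.
\end{proof}

\section{Stable maps which are not covering stable}

\subsection{The target is a convex sphere}
We first construct a strictly stable map to the double of a triangle, and then smooth the metric. Cheng \cite{Ch} used doubles of convex polytopes in a similar way to construct stable geodesic nets.

\begin{proof}[Proof of Theorem \ref{examples}(1)]
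Let $\Delta\subset\RR^2$ be a closed equilateral triangle with sides $e_1,e_2,e_3$, and let $\ell_j$ be the line containing $e_j$. The double $D$ of $\Delta$ is a sphere which is flat outside the three vertices. Let $P$ be the Riemann sphere with $g+1$ disjoint round discs removed. Divide its boundary circles into three nonempty groups $C_1,C_2,C_3$. The double $\Sigma$ of $P$ is a closed Riemann surface of genus $g$.

\medskip\noindent{\bf Step 1.} There is a nonconstant harmonic map $u_0\colon\Sigma\to D$ which avoids the vertices.

Let $v$ minimize the energy among the $H^1$ maps $P\to\Delta$ which send $C_j$ to $e_j$ for each $j$. It is nonconstant, as the three sides have no common point. The nearest point retraction $\RR^2\to\Delta$ is $1$-Lipschitz, and it maps $\ell_j$ to $e_j$ because $\Delta$ is acute. Hence $v$ also minimizes among the maps $P\to\RR^2$ which send $C_j$ to $\ell_j$.

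Fix $j$ and take Cartesian coordinates $(\tau,\nu)$ with $\ell_j=\{\nu=0\}$. Then $\nu\circ v$ vanishes on $C_j$, and $\tau\circ v$ satisfies the weak Neumann condition there. So the odd extension of $\nu\circ v$ and the even extension of $\tau\circ v$ are harmonic on the connected open set $\Sigma\setminus\bigcup_{k\neq j}C_k$. In particular $v$ is smooth on $P$.

Suppose that $v(x)$ is a vertex $A$. If $x\in\partial P$, choose $j$ with $x\in C_j$. Otherwise choose any $j$ with $A\in e_j$. In both cases $A$ is an endpoint of $e_j$, so $\tau|_\Delta$ has a strict extremum at $A$. The maximum principle gives $v\equiv A$, which is a contradiction.

Let $u_0$ be the double of $v$. The flat charts of $D$ along $e_j$ are obtained by reflection in $\ell_j$, so $u_0$ is smooth and harmonic.

\medskip\noindent{\bf Step 2.} The second variation of $u_0$ is positive definite.

The metric is flat near the image, so $I(s)=\int|\nabla s|^2$. The bundle $u_0^*TD$ consists of two copies of $P\times\RR^2$, glued along $C_j$ by the linear part $r_j$ of the reflection in $\ell_j$. A parallel section is therefore given by a vector fixed by $r_1r_2$. This is a rotation of order three, so the section is zero.

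\medskip\noindent{\bf Step 3.} Smoothing the metric.

Consider on $\PP^1$, with affine coordinate $w$, the metrics
$$g_\epsilon=\phi_\epsilon^{-2/3}|dw|^2,\qquad \phi_\epsilon=|w^3-1|^2+\epsilon(1+|w|^2)^3 .$$
They are invariant under $w\mapsto1/w$. By the Schwarz--Christoffel formula, $(\PP^1,g_0)$ is the double of an equilateral triangle, and we identify it with $D$. For $\epsilon>0$, the function $\phi_\epsilon$ is a sum of squared moduli of polynomials which span the polynomials of degree at most $3$. So $\log\phi_\epsilon$ is strictly subharmonic, and $g_\epsilon$ is a smooth metric of positive curvature.

Near the image of $u_0$, the metric $g_\epsilon$ depends smoothly on $\epsilon$ around $0$. By Step 2, the Jacobi operator of $u_0$ is an isomorphism $C^{2,\alpha}\to C^{0,\alpha}$. The implicit function theorem gives $g_\epsilon$-harmonic maps $u_\epsilon$ converging to $u_0$ in $C^{2,\alpha}$. For small $\epsilon>0$ they are stable, by continuity of the lowest eigenvalue. They are neither constant nor surjective, so they are not $\pm$-holomorphic.
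\end{proof}

\subsection{The target is Einstein with $\lambda_1>2c$}
Here we approximate the identity of $M$ first by a map from a graph, and then by a map from a surface with long necks. At both stages we use the principle of Kohn and Sternberg \cite{KS} that local minima persist under $\Gamma$-convergence.

\begin{proof}[Proof of Theorem \ref{examples}(2)]
We recall the computation of Smith \cite{Sm}. The second variation of the identity is
$$I_{\id}(w)=\int|\nabla w|^2-\Ric(w,w),$$
and its Jacobi operator is the Hodge Laplacian minus $2c$. Since $\lambda_1>2c$, it is positive on nonzero gradients. On a divergence-free field, $I_{\id}$ is half the squared $L^2$ norm of the Lie derivative of the metric. Hence $I_{\id}\geq0$, and its kernel consists of the Killing fields.

Embed $M$ isometrically in a Euclidean space, with second fundamental form $\mathrm{II}$, and put $H=\tr\mathrm{II}$. For a map $v\colon M\to M$, let $\varrho(v)$ be its $L^2$ distance from the compact set of isometries of $M$.

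\medskip\noindent{\bf Claim 1.} There is $\delta>0$ such that $\cE(v)>\cE(\id)$ for all $v\in H^1(M,M)$ with $0<\varrho(v)\leq\delta$.

Otherwise there are $v_k$ with $\cE(v_k)\leq\cE(\id)$ and $0<\varrho_k=\varrho(v_k)\to0$. After precomposing with isometries, we may assume that $\id$ is a nearest isometry to $v_k$. Then $w_k=v_k-\id$ has $L^2$ norm $\varrho_k$ and is orthogonal to the Killing fields. Integration by parts gives
$$0\geq\cE(v_k)-\cE(\id)=\frac12\int|dw_k|^2-\int\langle H,w_k\rangle .$$
If $w_k^T$ is the tangential part of $w_k$, then its normal part is $\frac12\mathrm{II}(w_k^T,w_k^T)+O(|w_k|^3)$.

Hence $w_k/\varrho_k$ is bounded in $H^1$. A subsequence converges, weakly in $H^1$ and strongly in $L^2$, to a tangent field $w$ of norm $1$ which is orthogonal to the Killing fields. The $w_k$ are uniformly bounded and tend to $0$ in measure, so $\varrho_k^{-2}\int|w_k|^3\to0$. In the limit we obtain
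$$\int|dw|^2-\langle H,\mathrm{II}(w,w)\rangle\leq0 .$$
By the Gauss equation, the left hand side is $I_{\id}(w)$. This contradiction proves the claim.

We decrease $\delta$ so that $\varrho>\delta$ on all constant maps.

\medskip
Let $\varpi\colon B\to M$ be the unit ball bundle in $TM$, let $\varphi_t$ be the geodesic flow on $B$, and let $d_M$ be the distance on $M$. Normalize the Liouville measure so that $\int_B|dv(X)|^2=\cE(v)$. For each $r=2^{-k}$, divide $M$ into finitely many cells of positive measure and of diameter at most $r^2$. Let $\mathcal M_r$ be the set of maps $M\to M$ which are constant on each cell. It is a finite power of $M$. On $\mathcal M_r$ we define
$$\cE_r(v)=r^{-2}\int_Bd_M(v\varpi\varphi_r,v\varpi)^2=\sum_{\{a,b\}}c_{ab}\,d_M(v_a,v_b)^2 .$$
The sum is over pairs of distinct cells, $v_a$ is the value on the cell $a$, and $c_{ab}\geq0$. The pairs with $c_{ab}>0$ are the edges of a finite graph. This graph is connected, since $\cE_r$ vanishes only on constant maps.

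Let $\id_r\in\mathcal M_r$ send each cell to one of its points. Then $\varrho(\id_r)\to0$ and $\cE_r(\id_r)\to\cE(\id)$ as $r\to0$.

\medskip\noindent{\bf Claim 2.} For small $r$, we have $\cE_r(v)>\cE_r(\id_r)$ for all $v\in\mathcal M_r$ with $\varrho(v)=\delta$.

Otherwise, along a sequence $r\to0$, there are $v_r$ with $\varrho(v_r)=\delta$ and $\cE_r(v_r)\leq\cE_r(\id_r)$. We argue by compactness, in the manner of \cite{BBM}. The flow preserves the measure. So for a fixed small $t=2^{-j}$ and for $r\leq t$, the triangle inequality gives
$$\|v_r\varpi\varphi_t-v_r\varpi\|_{L^2(B)}\leq t\,\cE_r(v_r)^{1/2}.$$
Averaging over the fibers of $\varpi$, we find that $v_r$ is within $O(t)$ in $L^2$ of $A_tv_r$, where $A_t$ is an integral operator with bounded kernel. Each $A_t$ is compact. Hence a subsequence of the $v_r$ converges in $L^2$ to a map $v\colon M\to M$, and $\varrho(v)=\delta$.

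The quotients $r^{-1}(v_r\varpi\varphi_r-v_r\varpi)$ are bounded in $L^2(B)$. They converge as distributions to the derivative of $v\varpi$ along the flow, which is $X\mapsto dv(X)$. Therefore $v\in H^1$ and
$$\cE(v)\leq\liminf\cE_r(v_r)\leq\cE(\id).$$
This contradicts Claim 1.

\medskip
Fix $r$ as in Claim 2 with $\varrho(\id_r)<\delta$, and put $\kappa=\cE_r(\id_r)$. For each cell $a$, fix a sphere with holes $P_a$ having one boundary circle for each edge at $a$. Give it a metric which is a product near the boundary, with boundary circles of length $1$. For $L>0$, join $P_a$ to $P_b$ along each edge by the flat cylinder $[0,L/c_{ab}]\times\RR/\mathbb Z$, respecting orientations. We obtain a closed Riemann surface $\Sigma_L$.

\medskip\noindent{\bf Claim 3.} For large $L$, there is a nonconstant stable harmonic map $\Sigma_L\to M$.

Let $u\in H^1(\Sigma_L,M)$ satisfy $2L\cE(u)\leq\kappa$. By the Poincar\'e and trace inequalities, $u$ is within $O(L^{-1/2})$ of its mean over $P_a$, both in $L^2(P_a)$ and in $L^2(\partial P_a)$. For large $L$, this mean has a unique nearest point $m_a(u)$ in $M$. These points define an element $m(u)\in\mathcal M_r$, which depends continuously on $u$ in $L^2$. The Cauchy--Schwarz inequality along the generators of the cylinders gives
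\begin{equation}\label{necks}
2L\,\cE(u)\geq\cE_r(m(u))-O(L^{-1/2}),
\end{equation}
with a constant independent of $u$.

Let $\mathcal U$ be the set of $u$ with $2L\cE(u)\leq\kappa$ and $\varrho(m(u))\leq\delta$. It is weakly compact. It is not empty: take the map which is constant on each $P_a$, with the value given by $\id_r$, and which follows a minimizing geodesic at constant speed on each cylinder. Let $u$ minimize $\cE$ on $\mathcal U$.

By Claim 2, the minimum of $\cE_r$ on the compact set $\{\varrho=\delta\}\subset\mathcal M_r$ is larger than $\kappa$. So \eqref{necks} shows that $\varrho(m(u))<\delta$ for large $L$. Hence $u$ minimizes the energy among all maps close to it in $L^2$. In particular it is minimizing on small discs, so it is smooth and harmonic by Morrey's regularity theorem \cite{Mo}. As a local minimizer, it is stable. It is nonconstant by the choice of $\delta$. This proves the claim.

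\medskip
It remains to check the hypothesis for $E_8$. With the metric given by minus the Killing form, a compact simple Lie group is Einstein with $c=\frac14$. Its Laplace eigenvalues are the Casimir eigenvalues of its irreducible representations. For $E_8$ the smallest nonzero one belongs to the adjoint representation. Hence $\lambda_1=1>2c$, and the proof of Theorem \ref{examples} is complete.
\end{proof}

\begin{thebibliography}{BBBR}

\bibitem[BBM]{BBM} J.~Bourgain, H.~Brezis and P.~Mironescu, \emph{Another look at Sobolev spaces}, in: Optimal control and partial differential equations, IOS Press, Amsterdam, 2001, 439--455.

\bibitem[BBBR]{BBBR} D.~Burns, F.~Burstall, P.~de Bartolomeis and J.~Rawnsley, \emph{Stability of harmonic maps of K\"ahler manifolds}, J. Differential Geom. {\bf 30} (1989), 579--594.

\bibitem[BR]{BR} F.~Burstall and J.~Rawnsley, \emph{Twistor theory for Riemannian symmetric spaces}, Lecture Notes in Math. {\bf 1424}, Springer, 1990.

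\bibitem[BRS]{BRS} F.~Burstall, J.~Rawnsley and S.~Salamon, \emph{Stable harmonic $2$-spheres in symmetric spaces}, Bull. Amer. Math. Soc. {\bf 16} (1987), 274--278.

\bibitem[Ch]{Ch} H.~Y.~Cheng, \emph{Stable geodesic nets in convex hypersurfaces}, J. Geom. Anal. {\bf 34} (2024).

\bibitem[F]{F} A.~Fraser, \emph{Fundamental groups of manifolds with positive isotropic curvature}, Ann. of Math. {\bf 158} (2003), 345--354.

\bibitem[FS]{FS} A.~Fraser and R.~Schoen, \emph{Stability and largeness for minimal tori in higher codimension}, arXiv preprint, 2023.

\bibitem[GM]{GM} W.~Goldman and J.~Millson, \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds}, Publ. Math. IH\'ES {\bf 67} (1988), 43--96.

\bibitem[GL]{GL} M.~Green and R.~Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. {\bf 90} (1987), 389--407.

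\bibitem[HW]{HW} R.~Howard and S.~W.~Wei, \emph{Nonexistence of stable harmonic maps to and from certain homogeneous spaces and submanifolds of Euclidean space}, Trans. Amer. Math. Soc. {\bf 294} (1986), 319--331.

\bibitem[Ko]{Ko} S.~Kobayashi, \emph{On compact K\"ahler manifolds with positive definite Ricci tensor}, Ann. of Math. {\bf 74} (1961), 570--574.

\bibitem[KS]{KS} R.~Kohn and P.~Sternberg, \emph{Local minimisers and singular perturbations}, Proc. Roy. Soc. Edinburgh Sect. A {\bf 111} (1989), 69--84.

\bibitem[LS]{LS} A.~Lubotzky and Y.~Shalom, \emph{Finite representations in the unitary dual and Ramanujan groups}, in: Discrete geometric analysis, Contemp. Math. {\bf 347}, Amer. Math. Soc., 2004, 173--189.

\bibitem[Mi]{Mi} M.~Micallef, \emph{Stable minimal surfaces in Euclidean space}, J. Differential Geom. {\bf 19} (1984), 57--84.

\bibitem[MM]{MM} M.~Micallef and J.~D.~Moore, \emph{Minimal two-spheres and the topology of manifolds with positive curvature on totally isotropic two-planes}, Ann. of Math. {\bf 127} (1988), 199--227.

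\bibitem[Mo]{Mo} C.~B.~Morrey, \emph{The problem of Plateau on a Riemannian manifold}, Ann. of Math. {\bf 49} (1948), 807--851.

\bibitem[NS]{NS} M.~S.~Narasimhan and C.~S.~Seshadri, \emph{Stable and unitary vector bundles on a compact Riemann surface}, Ann. of Math. {\bf 82} (1965), 540--567.

\bibitem[Oh]{Oh} Y.~Ohnita, \emph{Stability of harmonic maps and standard minimal immersions}, T\^ohoku Math. J. {\bf 38} (1986), 259--267.

\bibitem[SY]{SY} Y.-T.~Siu and S.-T.~Yau, \emph{Compact K\"ahler manifolds of positive bisectional curvature}, Invent. Math. {\bf 59} (1980), 189--204.

\bibitem[Sm]{Sm} R.~T.~Smith, \emph{The second variation formula for harmonic mappings}, Proc. Amer. Math. Soc. {\bf 47} (1975), 229--236.

\end{thebibliography}

\end{document}
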